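\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Large time behaviour of Hamilton--Jacobi equations\\
with generalized time-fractional derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time behaviour of viscosity solutions to
\[
\frac{d}{dt}\big(k*(u-u_0)\big)+H(x,Du)=0
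\]
on the torus. The Hamiltonian $H$ is continuous and coercive, and $k$ is any
locally integrable nonincreasing kernel with $k(0+)=\infty$ and $k(\infty)=0$.
This includes the Caputo derivative, for which the problem was left open by Ley,
Topp and Yangari. If $k$ is integrable, the solution, corrected by its ergodic
growth, converges for every $H$. If $k$ is not integrable, it converges for every
convex $H$, the limit is the vanishing discount limit, and convergence fails for
some nonconvex $H$. For the Caputo derivative and related kernels we also show
that the time-fractional flow of an arbitrary $m$-accretive operator on a Banach
space converges if and only if its resolvent does, and that the limits agree. The
proofs rest on a Banach space form of the strong dissipativity of generalized
time-fractional derivatives.
\end{abstract}

\section{Introduction}

This paper deals with the behaviour for large times of viscosity solutions to
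non-local in time Hamilton--Jacobi equations of type
\begin{equation}\label{HJ}
\partial_t^{*k}(u-u_0)+H(x,Du)=0,\qquad t>0,\quad x\in\T^d=\R^d/\mathbb Z^d .
\end{equation}
Here $H$ is continuous and coercive, $u_0$ is continuous, and
\[
\partial_t^{*k}v(t):=\frac{d}{dt}\int_0^t k(t-s)v(s)\,\dd s
\]
is the generalized time-fractional derivative with a kernel $k$ satisfying
condition (k) of Section~\ref{s2}. Let $c$ be the ergodic constant of $H$ and let
$\ell$ solve $\partial_t^{*k}\ell=1$. The problem is to decide whether
$u(t,\cdot)+c\ell(t)$ converges, as $t\to\infty$, to a solution of
\begin{equation}\label{erg}
H(x,Dz)=c,
\end{equation}
and to identify the limit.

Ley, Topp and Yangari \cite{LTY} studied this problem for the Caputo derivative,
that is, for
\begin{equation}\label{caputo}
k(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)},\qquad
\ell(t)=\frac{t^\beta}{\Gamma(1+\beta)},\qquad \beta\in(0,1).
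\end{equation}
They proved H\"older estimates which are uniform in time. They also showed that a
function whose Caputo derivative has a sign need not converge, so that the
classical argument on the Aubry set breaks down. They obtained convergence for
Hamiltonians of eikonal type under additional geometrical assumptions. As far as
we know, the problem has remained open since then, even for the eikonal equation
with general data.

We solve it for all kernels satisfying (k) (see Theorem~\ref{thm:HJ} below).
\begin{itemize}
\item If $k\in L^1(0,\infty)$, convergence holds for every coercive $H$. No
convexity is needed.
\item If $k\notin L^1(0,\infty)$, as in \eqref{caputo}, convergence holds for
every convex coercive $H$. The limit does not depend on $k$. It is the limit, as
$\eps\to0$, of the solutions of the discounted equation
\begin{equation}\label{disc}
\eps(R_\eps-u_0)+H(x,DR_\eps)=c .
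\end{equation}
\item For every $k\notin L^1(0,\infty)$ there is a nonconvex $H$ for which
convergence fails.
\end{itemize}
Both convergence statements are false for the ordinary time derivative (see
Section~\ref{s7}). For a class of kernels containing \eqref{caputo} we moreover
prove that, for arbitrary $H$, convergence in \eqref{HJ} is \emph{equivalent} to
convergence in \eqref{disc}. This is a special case of a result on $m$-accretive
operators in Banach spaces (Theorem~\ref{thm:acc}).

We now describe the method. Its starting point is the work of Liu, R\"ockner and
da Silva \cite{LRS}. They identified $-\partial_t^{*k}$ with the generator of the
shift semigroup subordinated by the Bernstein function $\psi$ whose L\'evy
measure has tail $k$. From this they deduced that it is strongly dissipative, with
constant $\psi(\gamma)/2$, on Hilbert space valued paths with the weight
$e^{-\gamma t}$. They take $\gamma$ large, in order to absorb a lack of
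monotonicity on a bounded time interval. We use the same gain in the opposite
regime of large times, where it acts as a discount of size $k(t)$. For this we
need it pointwise in time and with a sublinear functional in place of the Hilbert
norm (Lemma~\ref{lem:diss}). It then allows us to compare $u(t)$ with approximate
solutions of \eqref{disc} for $\eps=k(t)$. If $k$ is not integrable, the renewal
theorem shows that errors made at early times are forgotten. The L\'evy measure is
used a second time to couple the jumps of two time variables. This shows that
$u(t+h)-u(t)\to0$ for every bounded solution, which is the main step for
integrable kernels.

Let us relate these results to the literature. For the ordinary derivative,
convergence was proved by Namah and Roquejoffre \cite{NR}, Fathi \cite{Fa}, Barles
and Souganidis \cite{BS} and Davini and Siconolfi \cite{DS}, under strict
convexity or other structural conditions. Viscosity solutions for the Caputo
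derivative were introduced in \cite{GN,TY}. The convergence of $R_\eps$ for convex
$H$ is the theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Like
them we prove two opposite inequalities between cluster points, but we do not use
Mather measures. Ziliotto \cite{Zi} showed that $R_\eps$ may diverge for nonconvex
$H$. Our counterexample shares with his the idea of letting the Hamiltonian
oscillate on smaller and smaller scales.

Volterra equations with accretive operators were solved in \cite{Gr,CGL}. Their
asymptotics under strong accretivity, and ergodic theorems in Hilbert spaces, go
back to \cite{CN,BC}. We claim no priority for the Hilbert space case of
Theorem~\ref{thm:acc}. Parts (i) and (ii) of that theorem are analogues of
Ishikawa's theorem on averaged iterations \cite{Is}, where random walks have also
been used \cite{CSV}. Comparison with a moving resolvent is familiar from Halpern's
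iteration \cite{Ha} and from Tikhonov regularization \cite{CPS}.

Section~\ref{s2} contains the framework and the main results. Strong dissipativity
is the subject of Section~\ref{s3}. Theorems~\ref{thm:acc} and \ref{thm:HJ} are
proved in Sections~\ref{s4} and \ref{s5}. Examples of kernels and applications
follow in Sections~\ref{s6} and \ref{s7}. The construction and uniqueness of
solutions are given in the Appendix.

\section{Framework and main results}\label{s2}

We consider the following conditions on the kernel. The first one is assumed
throughout.
\begin{itemize}[leftmargin=1.5cm]
\item[(k)] $k\in L^1_{\rm loc}([0,\infty))$ is nonnegative, nonincreasing and
right continuous on $(0,\infty)$, with $k(0+)=\infty$ and $k(\infty)=0$.
\item[(kT)] $k$ is convex, and there is $C_0$ such that
$K(t):=\int_0^tk(s)\,\dd s\le C_0\,t\,k(t)$ for all $t\ge1$.
\end{itemize}
We write $L^1$ for $L^1(0,\infty)$ and put $k=0$ on $(-\infty,0]$. As in
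\cite{LRS}, let $M$ be the measure on $(0,\infty)$ with $M((s,\infty))=k(s)$. Then
$\int(r\wedge1)\,M(\dd r)<\infty$, and
\[
\psi(\gamma):=\int(1-e^{-\gamma r})\,M(\dd r)
=\gamma\int_0^\infty e^{-\gamma t}k(t)\,\dd t,\qquad \gamma>0,
\]
is a Bernstein function. Let $M_n$ be the restriction of $M$ to $(1/n,\infty)$,
and let $\Lambda_n:=k(1/n)$ be its mass. We only consider $n$ so large that
$\Lambda_n>0$. For a function $v$ on $\R$ we set
\[
\D v(t):=\int\big(v(t)-v(t-r)\big)M(\dd r),\qquad
\D_n v(t):=\int\big(v(t)-v(t-r)\big)M_n(\dd r).
\]
Suppose that $v=u_0$ on $(-\infty,0]$. If $v$ is locally bounded, then
$\D_nv=(k_n*(v-u_0))'$ in the sense of distributions, where $k_n:=k\wedge\Lambda_n$.
If $v$ is locally of bounded variation, then
$\int_0^T\|v(t)-v(t-r)\|\,\dd t\le C_T(r\wedge1)$. In that case $\D_nv\to\D v$ in
$L^1_{\rm loc}$ and $\D v=\partial_t^{*k}(v-u_0)$.

Let $X$ be a real Banach space and let $A\subset X\times X$ be $m$-accretive. This
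means that $I+\lambda A$ is onto and that
\begin{equation}\label{accr}
\lambda\|v-v'\|\le\|\lambda(v-v')+y-y'\|,\qquad (v,y),(v',y')\in A,
\end{equation}
for all $\lambda>0$. The resolvents $J_\lambda:=(I+\lambda A)^{-1}$ are
nonexpansive. For $u_0\in\overline{D(A)}$ we consider
\begin{equation}\label{abs}
\partial_t^{*k}(u-u_0)+Au\ni0,\qquad t>0,
\end{equation}
together with the approximations
\begin{equation}\label{appr}
\D_nu_n(t)+Au_n(t)\ni0\quad(t>0),\qquad u_n(t)=u_0\quad(t\le0).
\end{equation}
Equation \eqref{appr} says that
$u_n(t)=J_{1/\Lambda_n}\big(\Lambda_n^{-1}\int u_n(t-r)M_n(\dd r)\big)$. It
therefore defines $u_n$ recursively on intervals of length $1/n$.

\begin{Proposition}\label{prop:ex}
The functions $u_n$ converge, locally uniformly on $\R$, to a uniformly continuous
function $u$. If $\tilde u$ belongs to the initial value $\tilde u_0$, then
$\|u(t)-\tilde u(t)\|\le\|u_0-\tilde u_0\|$. If $y_0\in Au_0$, then
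$\|\D_nu_n(t)\|\le\|y_0\|$ for all $n$ and $t$.
\end{Proposition}

We call $u$ the \emph{generalized solution} of \eqref{abs}. Results of this type
are known \cite{Gr,CGL}, and a short proof is included in the Appendix. For
$X=\R$, $A\equiv-1$ and $u_0=0$ we denote $u_n$ and $u$ by $\ell_n$ and $\ell$.
Finally, we put
\[
R_\eps:=J_{1/\eps}u_0,\qquad\text{so that}\qquad \eps(u_0-R_\eps)\in AR_\eps .
\]
All limits and cluster points below refer to the norm of $X$.

\begin{Theorem}\label{thm:acc}
Suppose that $k$ satisfies {\rm(k)}, and let $u$ be the generalized solution of
\eqref{abs}.
\begin{enumerate}
\item If $u$ is bounded, then $\|u(t+h)-u(t)\|\to0$ as $t\to\infty$ for every
$h\in\R$, and every cluster point $z$ of $u(t)$ as $t\to\infty$ satisfies $0\in Az$.
\item If $k\in L^1$ and $u$ is bounded and has such a cluster point $z$, then
$u(t)\to z$.
\item If $k\notin L^1$ and the curve $(R_\eps)_{0<\eps\le1}$ has finite length,
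then $u(t)\to\lim_{\eps\to0}R_\eps$.
\item If {\rm(kT)} holds, then for every $z\in X$
\[
\lim_{t\to\infty}u(t)=z\quad\Longleftrightarrow\quad\lim_{\eps\to0}R_\eps=z .
\]
\end{enumerate}
\end{Theorem}

We turn to \eqref{HJ}. Let $X=C(\T^d)$ with the maximum norm, and assume:
\begin{itemize}[leftmargin=1.5cm]
\item[(H)] $H\in C(\T^d\times\R^d)$, and $H(x,p)\to\infty$ as $|p|\to\infty$,
uniformly in $x$.
\end{itemize}
We use the following classical facts about continuous viscosity solutions of
stationary equations (see e.g.\ \cite{Tr}).
\begin{itemize}[leftmargin=1.5cm]
\item[(S1)] For $\lambda>0$ and $\xi\in X$, the equation $\lambda v+H(x,Dv)=\xi$
has a unique solution. If $v$ is a subsolution for $\xi$ and $v'$ is a
supersolution for $\xi'$, then $\lambda\max(v-v')^+\le\max(\xi-\xi')^+$.
\item[(S2)] Subsolutions of $H(x,Dv)\le C$ are Lipschitz, with a constant
depending only on $H$ and $C$. Sub- and supersolutions are stable under uniform
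convergence.
\item[(S3)] There is exactly one $c\in\R$ for which \eqref{erg} has a solution.
\item[(S4)] If $H$ is convex in $p$ and $y\in X$, a Lipschitz function $v$ is a
subsolution of $H(x,Dv)\le y$ if and only if this inequality holds a.e.
\end{itemize}
Let $A_H$ consist of all $(v,y)\in X\times X$ such that $v$ solves $H(x,Dv)=y$. By
(S1) this operator is $m$-accretive, and its domain contains $C^1(\T^d)$.

Following \cite{GN,TY}, we extend $u\in C([0,\infty)\times\T^d)$ to $t<0$ by its
initial value and call it a \emph{viscosity subsolution} of \eqref{HJ} if the
following holds. Whenever $0<\delta<t$, $B$ is a closed ball centred at $x$,
$\varphi$ is $C^1$, and $u-\varphi$ attains its maximum over
$[t-\delta,t+\delta]\times B$ at $(t,x)$, we have
\begin{multline}\label{visc}
\int_{(0,\delta]}\big(\varphi(t,x)-\varphi(t-r,x)\big)M(\dd r)
+\int_{(\delta,\infty)}\big(u(t,x)-u(t-r,x)\big)M(\dd r)\\
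+H(x,D\varphi(t,x))\le0 .
\end{multline}
Supersolutions and solutions are defined correspondingly.

\begin{Proposition}\label{prop:visc}
Under {\rm(k)} and {\rm(H)}, for every $u_0\in C(\T^d)$ the generalized solution
of \eqref{abs} with $A=A_H$ is the unique viscosity solution of \eqref{HJ} with
initial value $u_0$.
\end{Proposition}

This is also proved in the Appendix. Our main result is the following.

\begin{Theorem}\label{thm:HJ}
Suppose that {\rm(k)} and {\rm(H)} hold and that $u_0\in C(\T^d)$. Let $u$ be the
viscosity solution of \eqref{HJ} and $R_\eps$ that of \eqref{disc}.
\begin{enumerate}
\item If $k\in L^1$, then $u(t,\cdot)+c\ell(t)$ converges uniformly to a solution
of \eqref{erg}.
\item If $k\notin L^1$ and $H$ is convex in $p$, then $u(t,\cdot)+c\ell(t)$
converges uniformly to a solution of \eqref{erg}, namely to
$\lim_{\eps\to0}R_\eps$.
\item For every $k\notin L^1$ there is a Lipschitz Hamiltonian on $\T^1\times\R$,
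equal to $|p|$ for $|p|\ge1$ and with $c=0$, such that for $u_0(x)=\cos2\pi x$ the
function $u(\cdot,x)$ has no limit at infinity for any $x$.
\item If {\rm(kT)} holds, then $u(t,\cdot)+c\ell(t)$ converges uniformly if and
only if $R_\eps$ does, and the limits coincide.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By (i) and (iii), convergence holds for all coercive Hamiltonians if and only if
$k\in L^1$. By (i) and (ii), it holds for all convex coercive Hamiltonians whatever
the kernel. Condition (kT) is needed only in the equivalence statements, and we do
not claim that it is necessary for them.
\end{Remark}

\section{Strong dissipativity of generalized time-fractional derivatives in
Banach spaces}\label{s3}

Let $N\colon X\to[0,\infty)$ be subadditive and positively homogeneous with
$N\le\|\cdot\|$. We call $(v,y)\in X\times X$ \emph{admissible} if
\begin{equation}\label{adm}
\lambda N(v-v')\le N\big(\lambda(v-v')+y-y'\big)
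\qquad\text{for all }(v',y')\in A,\ \lambda>0 .
\end{equation}
Two cases will occur. If $N=\|\cdot\|$, every pair in $A$ is admissible by
\eqref{accr}. If $A=A_H$ and $N(v)=\max v^+$, then by (S1) every pair in
\[
\mathcal S:=\{(v,y)\in X\times X:\ H(x,Dv)\le y\text{ in the viscosity sense}\}
\]
is admissible.

We begin with the truncated derivative. The functions in the next lemma are Borel,
separably valued and bounded on every half-line $(-\infty,T]$.

\begin{Lemma}\label{lem:trunc}
\begin{enumerate}
\item If $w\le\tilde w$ on $(-\infty,t_0]$ and $\D_nw\le\D_n\tilde w$ on
$(t_0,\infty)$, then $w\le\tilde w$ on $\R$.
\item Let $V_n:=\sum_{j\ge0}\Lambda_n^{-j-1}M_n^{*j}$. If $v=0$ on $(-\infty,0]$,
then $v(t)=\int_{[0,t)}\D_nv(t-s)\,V_n(\dd s)$ for $t>0$. In particular,
$\ell_n(t)=V_n([0,t))$.
\item If $t>0$, $\lambda\ge0$ and $(v(t),y(t))$ is admissible, then
$w_n:=N(v-u_n)$ satisfies, at time $t$,
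\begin{equation}\label{dissn}
\D_nw_n+\lambda w_n\le N\big(\D_nv+y+\lambda(v-u_n)\big).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\Lambda_nv(t)=\D_nv(t)+\int v(t-r)M_n(\dd r)$, and $M_n$ only charges
$r>1/n$. Induction over intervals of length $1/n$ gives (i), and iteration gives
(ii). For (iii), apply \eqref{adm} with $(v',y')=(u_n(t),-\D_nu_n(t))$ and with
$\Lambda_n+\lambda$ in place of $\lambda$. This yields
\[
(\Lambda_n+\lambda)w_n(t)\le
N\Big(\int(v-u_n)(t-r)M_n(\dd r)+\D_nv(t)+y(t)+\lambda(v-u_n)(t)\Big),
\]
and \eqref{dissn} follows from the sublinearity of $N$.
\end{proof}

Let $(\mu_s)_{s\ge0}$ be the convolution semigroup of probability measures on
$[0,\infty)$ with Laplace transforms $e^{-s\psi}$ (see \cite{SSV}). For
$\lambda\ge0$ put $U_\lambda:=\int_0^\infty e^{-\lambda s}\mu_s\,\dd s$, and put
$U:=U_0$. The Laplace transform of $U_\lambda$ is $1/(\lambda+\psi)$. Hence
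$U_\lambda$ has mass $1/\lambda$ for $\lambda>0$, and
\begin{equation}\label{Uk}
U*k=1\quad\text{a.e.\ on }(0,\infty).
\end{equation}

\begin{Lemma}\label{lem:pot}
\begin{enumerate}
\item Let $w,f\in L^1_{\rm loc}(\R)$ vanish on a left half-line. If
$(k*w)'+\lambda w\le f$ in the sense of distributions on $\R$, then
$w\le U_\lambda*f$ a.e.
\item If $k\notin L^1$ and $0\le g\in L^1$, then $\int_t^{t+1}(U*g)(s)\,\dd s\to0$
as $t\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The distributional derivative $k'$ has Laplace transform $\psi$, so
$U_\lambda*(k'+\lambda\delta_0)=\delta_0$. Convolve the inequality with the
nonnegative measure $U_\lambda$.

(ii) Since $1/\psi=\sum_{j\ge1}(1+\psi)^{-j}$, we have $U=\sum_{j\ge1}U_1^{*j}$.
The probability measure $U_1$ has mean $\psi'(0+)=\int_0^\infty k=\infty$. By the
renewal theorem \cite[Ch.~XI.1]{Fe}, $U([t,t+1])$ is bounded in $t$ and tends to
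$0$. The integral in question is at most $\int g(s)\,U([t-s,t+1-s])\,\dd s$, so
dominated convergence applies.
\end{proof}

\begin{Lemma}[strong dissipativity]\label{lem:diss}
Let $v\colon\R\to X$ be locally of bounded variation with $v=u_0$ on
$(-\infty,0]$. Let $y\in L^1_{\rm loc}([0,\infty);X)$, and let $(v(t),y(t))$ be
admissible for $t>0$. Put $w:=N(v-u)$ and
\[
f_\lambda:=\one_{(0,\infty)}\,N\big(\D v+y+\lambda(v-u)\big),\qquad\lambda\ge0 .
\]
\begin{enumerate}
\item We have $(k*w)'+\lambda w\le f_\lambda$ in the sense of distributions, and
$w\le U_\lambda*f_\lambda$ a.e. In particular, for every $\gamma>0$,
\begin{equation}\label{strong}
\psi(\gamma)\int_0^\infty N(v-u)\,e^{-\gamma t}\,\dd t
\le\int_0^\infty N(\D v+y)\,e^{-\gamma t}\,\dd t .
\end{equation}
\item Suppose that $k\notin L^1$, that $v(t)\to z$, and that
$U*f_0\le\eta+U*g$ a.e.\ for some $\eta\ge0$ and $0\le g\in L^1$. Then
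$\limsup_{t\to\infty}N(z-u(t))\le\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The functions $w_n$ in \eqref{dissn} vanish for $t\le0$, so
$\D_nw_n=(k_n*w_n)'$ on $\R$. Moreover $w_n\to w$ locally uniformly, and
$k_n\to k$ and $\D_nv\to\D v$ in $L^1_{\rm loc}$. This proves the first
inequality. The second follows from Lemma~\ref{lem:pot}(i), and \eqref{strong} is
its Laplace transform for $\lambda=0$.

(ii) By (i) and Lemma~\ref{lem:pot}(ii), for every $h\in(0,1]$,
\[
\limsup_{t\to\infty}\frac1h\int_t^{t+h}N(z-u(s))\,\dd s\le\eta .
\]
Since $u$ is uniformly continuous, we may let $h\to0$.
\end{proof}

Inequality \eqref{strong} is the counterpart of \cite[Theorem 2.1(ii)]{LRS}. The
next result shows how it produces a discount.

\begin{Proposition}\label{prop:curve}
Let $k\notin L^1$ and $\eta,\eps_0>0$. Let
$(0,\eps_0]\ni\eps\mapsto(v_\eps,y_\eps)$ be a continuous curve of admissible
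pairs such that $\eps\mapsto v_\eps$ has length at most $\eta$ and
\[
N\big(\eps(v_\eps-u_0)+y_\eps\big)\le\eta\eps,\qquad0<\eps\le\eps_0 .
\]
Then $z:=\lim_{\eps\to0}v_\eps$ satisfies
$\limsup_{t\to\infty}N(z-u(t))\le2\eta$.
\end{Proposition}

\begin{proof}
Note that $k>0$ on $(0,\infty)$. Choose $T>0$ with $k(T)\le\eps_0$. For $t>0$ put
$v(t):=v_{k(t\vee T)}$ and $y(t):=y_{k(t\vee T)}$, and put $v:=u_0$ for $t\le0$.
On $(0,\infty)$ the function $v$ is right continuous, and its variation measure
$\nu$ has mass at most $\eta$. For a.e.\ $t>0$,
\begin{equation}\label{split}
\D v(t)=k(t)\big(v(t)-u_0\big)+\int_{(0,t)}\big(v(t)-v(t-r)\big)M(\dd r).
\end{equation}
By Fubini's theorem the last term has norm at most
$\int_{(0,t)}\nu((t-r,t])\,M(\dd r)\le(k*\nu)(t)$ for a.e.\ $t$. Hence
$f_0\le\eta k+k*\nu+g$, where $g$ is integrable and supported in $[0,T]$. By
\eqref{Uk} we obtain $U*f_0\le2\eta+U*g$, and Lemma~\ref{lem:diss}(ii) applies.
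\end{proof}

\section{Proof of the convergence result for accretive operators}\label{s4}

In this section $N=\|\cdot\|$.

\begin{proof}[Proof of Theorem~\ref{thm:acc}(i)]
\emph{Step 1: a coupling inequality.} For $h\in\R$ put
\[
w_h(t):=\|u(t)-u(t-h)\|,\qquad\omega(h):=\limsup_{t\to\infty}w_h(t).
\]
The function $\omega$ is bounded, continuous, even and subadditive, and
$\omega(0)=0$. We want to show that $\omega\equiv0$. By the contraction property
in Proposition~\ref{prop:ex} we may assume that there is $y_0\in Au_0$. With
$f:=y_0\one_{(-\infty,0]}$ we then have
\begin{equation}\label{ext}
f(t)-\D_nu_n(t)\in Au_n(t)\qquad\text{for all }t\in\R .
\end{equation}

Let $Q$ be the restriction of $M$ to an interval $[a,b]\subset(0,\infty)$ of mass
$q>0$, and let $n>1/a$. Apply \eqref{accr} with $\lambda=\Lambda_n+q$ to
\eqref{ext} at two times $t$ and $s$. Since
\[
(\Lambda_n+q)u_n(t)-\D_nu_n(t)
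=\int u_n(t-r)(M_n-Q)(\dd r)+\int\big(u_n(t-r)+u_n(t)\big)Q(\dd r),
\]
we obtain
\begin{multline*}
(\Lambda_n+q)\|u_n(t)-u_n(s)\|\le\int\|u_n(t-r)-u_n(s-r)\|\,(M_n-Q)(\dd r)\\
+\int\big(\|u_n(t-r)-u_n(s)\|+\|u_n(t)-u_n(s-r)\|\big)Q(\dd r)+\|f(t)-f(s)\| .
\end{multline*}
Let $\tilde k$ be the tail of $M-Q$, which again satisfies (k). The mass of
$M_n-Q$ is $\Lambda_n-q$. Taking $s=t-h$ and letting $n\to\infty$, we find, in the
sense of distributions,
\[
(\tilde k*w_h)'(t)+2q\,w_h(t)\le
\int\big(w_{h-r}(t-r)+w_{h+r}(t)\big)Q(\dd r)+\|y_0\|\one_{[-|h|,|h|]}(t).
\]
The function $w_h$ and the right-hand side are bounded and vanish for $t<-|h|$. We
apply Lemma~\ref{lem:pot}(i) to $\tilde k$ with $\lambda=2q$; the corresponding
measure has mass $1/(2q)$. Using Fatou's lemma and the continuity of $w_h$, we get
\begin{equation}\label{subh}
\omega(h)\le\frac1{2q}\int\big(\omega(h-r)+\omega(h+r)\big)Q(\dd r),\qquad h\in\R .
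\end{equation}

\emph{Step 2: $\omega\equiv0$.} Let $(S_j)$ be the random walk started at $0$ with
steps $\pm r$, where the sign is fair and $r$ has law $Q/q$. By \eqref{subh},
$\omega(S_j)$ is a bounded submartingale, so it converges a.s. A random walk on
$\R$ with mean zero is recurrent \cite[Ch.~VI.10]{Fe}, that is,
$\liminf_j|S_j|=0$ a.s. Hence the limit of $\omega(S_j)$ is $0$, and
$\mathbb E\,\omega(S_1)\le\lim_j\mathbb E\,\omega(S_j)=0$. Thus $\omega=0$
$Q$-a.e. As $k(0+)=\infty$, the interval $[a,b]$ can be taken arbitrarily close to
$0$. So the closed subgroup $\{\omega=0\}$ contains arbitrarily small positive
numbers, and it equals $\R$.

\emph{Step 3: cluster points.} Let $u_0\in\overline{D(A)}$ be arbitrary again, and
let $u(t_j)\to z$ with $t_j\to\infty$. By Step 2,
\begin{equation}\label{window}
u(t_j+h)\to z\qquad\text{for every }h\in\R .
\end{equation}
Put $\zeta:=J_1z$, so that $z-\zeta\in A\zeta$. Lemma~\ref{lem:diss}(i), with
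$v=\zeta$ and $y=z-\zeta$ for $t>0$ and with $\lambda=1$, gives
\[
\|\zeta-u\|\le U_1*\big(k\,\|\zeta-u_0\|+\one_{(0,\infty)}\|z-u\|\big)
\quad\text{a.e.\ on }(0,\infty).
\]
Integrate over $(t_j,t_j+1)$. By \eqref{window} and dominated convergence, the
left-hand side tends to $\|\zeta-z\|$ and the right-hand side to $0$. Hence
$J_1z=z$, which means that $0\in Az$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}(ii)]
Let $u(t_j)\to z$. By (i) we can take $v=z$, $y=0$ for $t>0$ and $\lambda=0$ in
Lemma~\ref{lem:diss}(i). It follows that the continuous function
\[
\Phi(t):=\int_0^tk(r)\|z-u(t-r)\|\,\dd r+\|z-u_0\|\int_t^\infty k(r)\,\dd r
\]
is nonincreasing. By \eqref{window} and dominated convergence, $\Phi(t_j)\to0$.
Hence $\Phi(t)\to0$. Since $k\ge1$ near $0$ and $u$ is uniformly continuous,
$u(t)\to z$.
\end{proof}

For the remaining parts we note that
\begin{equation}\label{res}
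\|R_\eps-R_{\eps'}\|\le|1-\eps'/\eps|\,\|R_{\eps'}-u_0\| ,
\end{equation}
because $R_{\eps'}=J_{1/\eps}\big(u_0+(1-\eps'/\eps)(R_{\eps'}-u_0)\big)$. In
particular, $\eps\mapsto R_\eps$ is locally Lipschitz.

\begin{proof}[Proof of Theorem~\ref{thm:acc}(iii)]
Apply Proposition~\ref{prop:curve} to $(R_\eps,\eps(u_0-R_\eps))$. The length of
$(R_\eps)_{0<\eps\le\eps_0}$ tends to $0$ with $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}(iv)]
By (kT), $M$ has a nonincreasing density $m$. For $t\ge1$ we have
$\frac t2k(t/2)\le K(t)$, $\frac t2m(t)\le k(t/2)$ and $K'(t)/K(t)\ge1/(C_0t)$.
Therefore, for $t\ge1$ and $1/t\le\sigma\le1$,
\begin{equation}\label{kar}
k(t/2)\le2C_0k(t),\qquad m(t)\le4C_0\frac{k(t)}t,\qquad
K(\sigma t)\le\sigma^{1/C_0}K(t).
\end{equation}
The last inequality shows that $k\notin L^1$.

\emph{Suppose that $R_\eps\to z$.} For $t>0$ put $v(t):=R_{k(t\vee1)}$ and
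$y(t):=k(t\vee1)(u_0-v(t))$. Then $v$ is bounded and $v(t)\to z$. By \eqref{res}
and \eqref{kar},
\[
\|v(t)-v(t-r)\|\le Cr/t\qquad\text{for }t\ge2,\ 0<r\le t/2 .
\]
By \eqref{split}, for a.e.\ $t\ge1$ we have
$f_0(t)\le\int_0^t\|v(t)-v(t-r)\|\,m(r)\,\dd r$. Fix $\sigma\in(0,1/2)$ and let
$\sigma t\ge1$. The part $r\le\sigma t$ of this integral is at most
\[
\frac Ct\int_0^{\sigma t}r\,m(r)\,\dd r\le\frac CtK(\sigma t)
\le CC_0\,\sigma^{1/C_0}k(t).
\]
Since $m(\sigma t)\le4C_0K(t)/(\sigma t)^2$, the remaining part is at most
\[
\frac{4C_0^2}{\sigma^2}\,k(t)\cdot\frac1t\int_0^t\|v(t)-v(s)\|\,\dd s=o(k(t)).
\]
Thus $f_0(t)=o(k(t))$ as $t\to\infty$. For every $\eta>0$ we therefore have
$f_0\le\eta k+g$ with some $0\le g\in L^1$. By \eqref{Uk} and
Lemma~\ref{lem:diss}(ii), $u(t)\to z$.

\emph{Suppose that $u(t)\to z$.} By (i), $0\in Az$, and hence
$\|R_\eps-u_0\|\le2\|z-u_0\|$. Every small $\eps$ is of the form $\eps=k(\tau)$,
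and $\tau\to\infty$ as $\eps\to0$. Apply Lemma~\ref{lem:diss}(i) with
$v=R_\eps$, $y=\eps(u_0-R_\eps)$ for $t>0$ and $\lambda=0$. On $(0,\infty)$ we can
write $w=\|R_\eps-z\|+e$ with $|e|\le e_0:=\|u-z\|$. This gives
\begin{equation}\label{conv}
\|R_\eps-z\|\,k+(k*e)'\le2\|z-u_0\|\,|k-\eps|\qquad\text{on }(0,\infty).
\end{equation}
Fix $\sigma\in(0,1)$ and test \eqref{conv} with a smooth probability density
$\varphi$ supported in $[\tau,(1+\sigma)\tau]$ such that
$\int|\varphi'|\le C/(\sigma\tau)$. On this interval $|k-\eps|\le4C_0\sigma\eps$
by \eqref{kar}. Since $e_0$ is bounded and tends to $0$, we have
$(k*e_0)(t)=o(K(t))$. Moreover $K(2\tau)\le2K(\tau)\le2C_0\tau\eps$. Hence
$\int|\varphi'|\,|k*e|=o(\eps)/\sigma$, and division by $\eps$ yields
\[
(1-4C_0\sigma)\|R_\eps-z\|\le8C_0\sigma\|z-u_0\|+o(1)/\sigma .
\]
Let $\eps\to0$ and then $\sigma\to0$.
\end{proof}

\section{Proof of the convergence result for Hamilton--Jacobi equations}\label{s5}

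Replacing $H$ by $H-c$ replaces $u_n$ by $u_n+c\ell_n$, and hence $u$ by
$u+c\ell$. So we may assume that $c=0$. Then $A=A_H$ has a zero $z_0$, and
\[
\|u(t)-z_0\|\le\|u_0-z_0\|,\qquad\|R_\eps-z_0\|\le\|u_0-z_0\| .
\]
By (S2), the family $(R_\eps)_{0<\eps\le1}$ is relatively compact in $X$, and its
cluster points as $\eps\to0$ are zeros of $A$.

If $u_0\in C^1(\T^d)$, Proposition~\ref{prop:ex} and (S2) show that the functions
$u(t)$, $t\ge0$, are uniformly Lipschitz. By the contraction property,
$\{u(t):t\ge0\}$ is therefore relatively compact for every $u_0\in X$. Now
assertions (i) and (iv) of Theorem~\ref{thm:HJ} follow from
Theorem~\ref{thm:acc}(i), (ii) and (iv).

\begin{proof}[Proof of Theorem~\ref{thm:HJ}(ii)]
Let $N(v)=\max v^+$. By (S2) and (S4) the set $\mathcal S$ is closed and convex,
and it contains $A$. Let $z$ be a cluster point of $u(t)$ as $t\to\infty$, and let
$\zeta$ be a cluster point of $R_\eps$ as $\eps\to0$. Both are zeros of $A$, the
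first by Theorem~\ref{thm:acc}(i). By compactness it suffices to show that
$z=\zeta$.

\emph{Step 1: $z\le\zeta$.} Fix $t>0$ and $n$. Average the pairs
$(u_n(t-s),-\D_nu_n(t-s))\in\mathcal S$ over $s\in[0,t)$ with respect to the
probability measure $V_n(\dd s)/\ell_n(t)$. By Lemma~\ref{lem:trunc}(ii), applied
to $u_n-u_0$, we obtain $\bar u\in X$ with
\[
\Big(\bar u,\ \frac{u_0-u_n(t)}{\ell_n(t)}\Big)\in\mathcal S .
\]
For $\eps<1/\ell_n(t)$ put $W_\eps:=z+\eps\ell_n(t)(\bar u-z)$. Since
$(z,0)\in\mathcal S$, convexity gives
$\big(W_\eps,\eps(u_0-u_n(t))\big)\in\mathcal S$. We use \eqref{adm} for this pair,
with $(v',y')=(R_\eps,\eps(u_0-R_\eps))$ and $\lambda=\eps$. The result is
\[
N(W_\eps-R_\eps)\le N(W_\eps-u_n(t)).
\]
Letting $\eps\to0$ along a sequence with $R_\eps\to\zeta$, we get
$N(z-\zeta)\le N(z-u_n(t))$. Now let $n\to\infty$, and then $t\to\infty$ along a
sequence with $u(t)\to z$. It follows that $N(z-\zeta)=0$.

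\emph{Step 2: $\zeta\le z$.} Given $\eta>0$, choose $\eps_0$ with
$\|R_{\eps_0}-\zeta\|\le\eta$. For $0<\eps\le\eps_0$ put
\[
v_\eps:=\zeta+\frac{\eps}{\eps_0}(R_{\eps_0}-\zeta),\qquad
y_\eps:=\eps(u_0-R_{\eps_0}).
\]
The pair $(v_\eps,y_\eps)$ is a convex combination of $(\zeta,0)$ and
$(R_{\eps_0},\eps_0(u_0-R_{\eps_0}))$, so it belongs to $\mathcal S$. The curve
$\eps\mapsto v_\eps$ has length at most $\eta$, and
\[
\|\eps(v_\eps-u_0)+y_\eps\|=\eps\|v_\eps-R_{\eps_0}\|\le\eta\eps .
\]
Proposition~\ref{prop:curve} gives $N(\zeta-z)\le2\eta$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HJ}(iii)]
We first note that the solutions $u,\tilde u$ for two Hamiltonians $H,\tilde H$
with the same initial value satisfy
\begin{equation}\label{dep}
\|u(t)-\tilde u(t)\|\le\ell(t)\sup|H-\tilde H| .
\end{equation}
Indeed, with $\delta=\sup|H-\tilde H|$ the pairs
$(\tilde u_n(t),\delta-\D_n\tilde u_n(t))$ lie in $\mathcal S$. So
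Lemma~\ref{lem:trunc}(iii) and (i) give $\max(\tilde u_n-u_n)^+\le\delta\ell_n$.
Exchange the roles of $H$ and $\tilde H$ and let $n\to\infty$.

Let $u_0(x)=\cos2\pi x$ and, for $j\ge1$,
\[
b_j:=\Big(1+\frac{(-1)^j}{2}u_0\Big)^{-1}\in\Big[\frac23,2\Big],\qquad
z_j:=\frac{(-1)^j}4 .
\]
Since $\int_0^1(u_0-z_j)/b_j\,\dd x=0$, there is a smooth periodic function
$\phi_j$ with $b_j\phi_j'=u_0-z_j$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to
$1$ on $[-1,1]$ and supported in $[-2,2]$. Put $H_0(x,p):=|p|$ and
\[
H_j(x,p):=\chi(p/\delta_j)\,b_j(x)\,p+\big(1-\chi(p/\delta_j)\big)H_{j-1}(x,p),
\]
where $\delta_1=1/2$ and the numbers $0<\delta_{j+1}\le\delta_j/2$ will be chosen
below. For $j\ge2$ we have $H_{j-1}=b_{j-1}p$ on $\{|p|\le2\delta_j\}$. Hence the
$H_j$ are uniformly Lipschitz and $|H_j-H_{j-1}|\le4\delta_j$. They converge to a
Lipschitz function $H$ with $|H-H_j|\le8\delta_{j+1}$. Clearly $H=|p|$ for
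$|p|\ge1$. Also $H(x,0)=0$, so $c=0$.

Let $u^j$ be the solution for $H_j$. If $\eps\|\phi_j'\|\le\delta_j$, then
\[
(v_\eps,y_\eps):=\big(z_j+\eps\phi_j,\ \eps(u_0-z_j)\big)\in A_{H_j},\qquad
\eps(v_\eps-u_0)+y_\eps=\eps^2\phi_j .
\]
Proposition~\ref{prop:curve} applies with $N=\|\cdot\|$ and
$\eta=\eps_0\|\phi_j\|$ for all small $\eps_0$. Thus $u^j(t)\to z_j$ uniformly.

Given $\delta_1,\dots,\delta_j$, choose $t_j\ge j$ with
$\|u^j(t_j)-z_j\|\le1/16$. Then choose $\delta_{j+1}\le\delta_j/2$ with
$8\delta_{j+1}\ell(t_j)\le1/16$. By \eqref{dep}, $\|u(t_j)-z_j\|\le1/8$. So
$u(t_j,\cdot)\ge1/8$ for even $j$ and $u(t_j,\cdot)\le-1/8$ for odd $j$.
\end{proof}

\section{Examples of kernels}\label{s6}

All kernels below satisfy (k). Apart from the last one, they are the examples of
\cite[Section~6]{LRS}.

\begin{Example}[Caputo and multi-term derivatives]
The kernel \eqref{caputo} is convex and $K(t)=tk(t)/(1-\beta)$, so (kT) holds.
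Condition (kT) is preserved under finite sums with positive coefficients. Thus
Theorem~\ref{thm:HJ}(ii)--(iv) applies to these derivatives.
\end{Example}

\begin{Example}[Distributed order derivative]
Let $k(t)=\int_0^1t^{-\beta}\,\Gamma(1-\beta)^{-1}\dd\beta$. This kernel is
convex, and for $t\ge1$
\[
\frac{K(t)}t=\int_0^1\frac{t^{-\beta}}{\Gamma(2-\beta)}\,\dd\beta
\le C\int_0^{1/2}t^{-\beta}\,\dd\beta\le C'k(t).
\]
So (kT) holds, and the conclusions are the same as for the Caputo derivative.
\end{Example}

\begin{Example}[Tempered, truncated and gamma kernels]
For $a>0$ and $\beta\in(0,1)$, the kernels $t^{-\beta}e^{-at}$,
$(t^{-\beta}-a^{-\beta})^+$ and $\int_{at}^\infty s^{-1}e^{-s}\,\dd s$ are
integrable. By Theorem~\ref{thm:HJ}(i), convergence holds for every coercive
Hamiltonian.
\end{Example}

\begin{Example}[A borderline kernel]
The kernel $k(t)=(t+t^2)^{-1/2}$ is not integrable and does not satisfy (kT).
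Theorem~\ref{thm:HJ}(ii) and (iii) still apply.
\end{Example}

\section{Applications}\label{s7}

\subsection{The eikonal equation}
Let $H(x,p)=|p|-f(x)$, where $f\ge0$ is continuous and $Z:=\{f=0\}\neq\emptyset$.
This is the model case of \cite{LTY}, and $c=0$. Let $d_f(x',x)$ be the infimum of
$\int f(\gamma)|\dot\gamma|$ over Lipschitz curves $\gamma$ from $x'$ to $x$. We
claim that for every $k\notin L^1$ and every $u_0\in C(\T^d)$,
\begin{equation}\label{eik}
u(t,x)\longrightarrow z(x):=\min_{x'\in Z}\big(u_0(x')+d_f(x',x)\big)
\qquad\text{uniformly in }x .
\end{equation}
In particular, the limit depends only on the values of $u_0$ on $Z$.

By Theorem~\ref{thm:HJ}(ii) it suffices to identify $\lim R_\eps$. The function
$z$ is the largest subsolution of $|Dv|\le f$ with $v\le u_0$ on $Z$. Since
$\eps(R_\eps-u_0)\le f$, we have $R_\eps\le u_0$ on $Z$, and so
$\lim R_\eps\le z$. Conversely, let $\theta\in(0,1)$ and $\eta>\theta\|z\|$. Then
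$W:=(1-\theta)z-\eta$ satisfies $W<u_0$ near $Z$. For small $\eps$ we therefore
have
\[
\eps(W-u_0)+|DW|-f\le\eps(W-u_0)-\theta f\le0\quad\text{a.e.},
\]
and $W\le R_\eps$ by (S4) and (S1). Letting $\theta,\eta\to0$ proves \eqref{eik}.

\subsection{General convex Hamiltonians}
Let $k\notin L^1$, and let $H$ be convex and superlinear in $p$. The description
of the discounted limit in \cite{DFIZ}, applied to $H(x,p+Du_0(x))$, identifies
the limit in Theorem~\ref{thm:HJ}(ii) for $u_0\in C^1(\T^d)$. It is the largest
subsolution $v$ of \eqref{erg} such that $\int v\,\dd\mu\le\int u_0\,\dd\mu$ for
all projected Mather measures $\mu$.

The effect of memory is seen in an example from \cite{BS}. The equation
$u_t+|u_x+1|-1=0$ has a convex coercive Hamiltonian with $c=0$, and it has the
time-periodic solution $(2\pi)^{-1}\sin2\pi(x-t)$. If $u_t$ is replaced by any
derivative satisfying (k), all solutions converge.

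\subsection{Monotone and accretive operators}
Reich \cite{Re} proved that if $X$ is uniformly smooth and the $m$-accretive
operator $A$ has a zero, then $J_\lambda u_0$ converges in norm to a zero of $A$
as $\lambda\to\infty$. In a Hilbert space the limit is the zero nearest to $u_0$.
By Theorem~\ref{thm:acc}(iv), under (kT) the generalized solution of \eqref{abs}
converges in norm to the same point. No compactness is required. For the ordinary
derivative this fails even for subdifferentials of convex functions \cite{Ba}.

\appendix
\section{Proofs of Propositions \ref{prop:ex} and \ref{prop:visc}}

We use Lemma~\ref{lem:trunc}, which does not depend on these propositions.

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Lemma~\ref{lem:trunc}(iii) with $v=\tilde u_n$ gives
$\D_n\|\tilde u_n-u_n\|\le0$ for $t>0$. Hence
$\|\tilde u_n-u_n\|\le\|\tilde u_0-u_0\|$. It therefore suffices to treat the case
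$y_0\in Au_0$, in which \eqref{ext} holds.

\emph{Step 1: a priori estimates.} Let $h>0$. Lemma~\ref{lem:trunc}(iii) with
$v=u_n(\cdot-h)$ gives, for $t>0$,
\[
\D_n\|u_n-u_n(\cdot-h)\|\le\|y_0\|\one_{(0,h]}
=\|y_0\|\,\D_n\big(\ell_n-\ell_n(\cdot-h)\big).
\]
Using Lemma~\ref{lem:trunc}(i) twice, with $t_0=0$ and $t_0=h$, we obtain
\begin{equation}\label{mod}
\|u_n(t)-u_n(t-h)\|\le\|y_0\|\big(\ell_n(t)-\ell_n(t-h)\big),\qquad
\ell_n(t)-\ell_n(t-h)\le\ell_n(h).
\end{equation}
Integrating the first inequality with respect to $M_n(\dd h)$ yields
$\|\D_nu_n(t)\|\le\|y_0\|$. If $h\ge1/n$ and $k(h)>0$, then
$1=\D_n\ell_n(h)\ge k(h)\ell_n(h)$. Together with \eqref{mod} this gives
\begin{equation}\label{ell}
\ell_n(h)\le\frac1{k(h)},\qquad \ell_n(s)\le\frac{1+s/h}{k(h)}\quad(s\ge0).
\end{equation}

\emph{Step 2: convergence.} Fix $h$ with $k(h)>0$, and let $n'\ge n\ge1/h$. Put
$P:=M_{n'}-M_n$ and $w(t,s):=\|u_n(t)-u_{n'}(s)\|$. By \eqref{accr} with
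$\lambda=\Lambda_{n'}$, for $t,s>0$,
\[
\Lambda_{n'}w(t,s)\le\int w(t-r,s-r)M_n(\dd r)+\int w(t,s-r)P(\dd r).
\]
Put $\eta:=\|y_0\|/k(h)$ and $\rho_n:=\int_{(0,1/n]}r\,M(\dd r)$. Since
$\D_n\ell_n=1$ and $\int r\,P(\dd r)\le\rho_n$, the function
\[
G(t,s):=\eta+\frac\eta h\big(|t-s|+\rho_n\ell_n(t)\big)
\]
satisfies the reverse inequality for $t,s>0$. If $t\le0$ or $s\le0$, then $w\le G$
by \eqref{mod} and \eqref{ell}. Induction in $s$, over intervals of length $1/n'$,
gives $w\le G$ everywhere. In particular,
\[
\|u_n(t)-u_{n'}(t)\|\le\eta+\frac\eta h\rho_n\ell_n(t).
\]
Here $\rho_n\to0$, the functions $\ell_n$ are locally bounded uniformly in $n$, and
$\eta\to0$ as $h\to0$. Thus $(u_n)$ is locally uniformly Cauchy. By \eqref{mod}
and \eqref{ell}, its limit satisfies $\|u(t)-u(t-h)\|\le\|y_0\|/k(h)$, so it is
uniformly continuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:visc}]
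\emph{Step 1: $u$ is a viscosity solution.} Let $\varphi$, $(t,x)$, $\delta$ and
$B$ be as in \eqref{visc}. Adding a small quadratic function to $\varphi$, which is
removed at the end, we may assume that the maximum is strict. Choose $(t_n,x_n)$ in
the cylinder such that $x_n$ maximizes $(u_n-\varphi)(t_n,\cdot)$ over $B$ and the
value is within $1/(n\Lambda_n)$ of the supremum over the cylinder. Then
$(t_n,x_n)\to(t,x)$, and for large $n$ equation \eqref{appr} gives
\[
\D_nu_n(t_n)(x_n)+H(x_n,D\varphi(t_n,x_n))\le0 .
\]
For $r\le\delta/2$ and large $n$ we have
\[
u_n(t_n,x_n)-u_n(t_n-r,x_n)\ge\varphi(t_n,x_n)-\varphi(t_n-r,x_n)-\frac1{n\Lambda_n}.
\]
Letting $n\to\infty$, we obtain \eqref{visc} with $\delta/2$ in place of $\delta$.
This implies \eqref{visc}, since $u-\varphi$ is maximal at $(t,x)$. The
supersolution property is proved in the same way.

\emph{Step 2: comparison.} We double the variables as in \cite{GN,TY}. Let $v$ be
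a subsolution and $\tilde v$ a supersolution with
$v(0,\cdot)\le\tilde v(0,\cdot)$, and let one of them be $L$-Lipschitz in $x$.
Suppose that $v-\tilde v-\eta/(T-t)$ is positive somewhere in $\{t<T\}$, for some
$\eta,T>0$. For small $\eps$ the function
\[
v(t,x)-\tilde v(s,x')-\frac\eta{T-t}-\frac{|x-x'|^2+|t-s|^2}{2\eps},
\qquad t<T,\ s\le T+1,
\]
attains its maximum at a point with $0<t<T$ and $0<s<T+1$. There
$p:=(x-x')/\eps$ satisfies $|p|\le2L$. Comparing with the point
$(t-r,x,s-r,x')$, we find for all $r>0$
\[
v(t,x)-v(t-r,x)-\tilde v(s,x')+\tilde v(s-r,x')
\ge\frac\eta{T-t}-\frac\eta{T-t+r}\ge\frac{\eta r}{T(T+r)} .
\]
Subtract the two viscosity inequalities and let $\delta\to0$. This gives
\[
0<\int\frac{\eta r}{T(T+r)}\,M(\dd r)\le H(x',p)-H(x,p).
\]
The right-hand side tends to $0$ with $\eps$, a contradiction. Hence
$v\le\tilde v$.

\emph{Step 3: uniqueness.} Choose $u_0^\pm\in C^1(\T^d)$ with
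$u_0^-\le u_0\le u_0^+$. The corresponding generalized solutions $u^\pm$ are
Lipschitz in $x$, uniformly in $t$, by Proposition~\ref{prop:ex} and (S2). By
Steps 1 and 2, every viscosity solution with initial value $u_0$ lies between
$u^-$ and $u^+$. Since $\|u^+(t)-u^-(t)\|\le\|u_0^+-u_0^-\|$ can be made
arbitrarily small, there is only one.
\end{proof}

\end{document}
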